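\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\id{\operatorname{id}}
\def\rk{\operatorname{rk}}
\def\Ad{\operatorname{Ad}}
\let\eps=\varepsilon
\def\frg{{\mathfrak g}}
\def\frh{{\mathfrak h}}
\def\frp{{\mathfrak p}}
\def\frt{{\mathfrak t}}
\def\fra{{\mathfrak a}}
\def\so{\mathfrak{so}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Spin{\mathrm{Spin}}
\def\<{\langle}
\def\>{\rangle}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{Example}[equation]{Example}

\begin{document}

\title{A Short Proof of the Vafa-Witten Bound\\ for Compact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
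\begin{abstract}
We give a short proof of Goette's theorem that enlarging the metric of a
compact spin symmetric space~$G/H$ with~$\rk G-\rk H\le1$ strictly lowers
the first eigenvalue of the squared Dirac operator.
The estimate and its equality case follow by averaging over reflections.
In odd dimensions, an eigenvalue count replaces the mod-2-index.
\end{abstract}

\maketitle

Vafa and Witten~\cite{VW} bounded small Dirac eigenvalues by comparing a
trivial connection with one that admits a harmonic spinor.
Herzlich~\cite{Herz} made their method sharp on round spheres, and
B\"ar~\cite{B2} has since extended this to Lipschitz maps into spheres.
Davaux and Min-Oo~\cite{DM} applied the method to complex projective spaces.
The following sharp result for symmetric spaces is the main theorem of
Goette's paper~\cite{Go}, where the equality case is credited to Listing.
We write~$\lambda_1$ for the smallest eigenvalue.

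\begin{thm}[Goette]\label{main}
Let~$(M=G/H,g)$ be a simply connected, $G$-spin Riemannian symmetric space
of compact type, and suppose that~$\rk G-\rk H\le 1$.
Let~$\bar g\ge g$ be any Riemannian metric on~$M$.
Then the Dirac operators~$D$ of~$g$ and~$\bar D$ of~$\bar g$ satisfy
	$$\lambda_1(\bar D^2)\le\lambda_1(D^2)\;,$$
and equality holds only if~$\bar g=g$.
\end{thm}

The purpose of this note is to simplify the proof.
We keep Goette's choice of a representation from the first eigenspace and
his index argument for equal rank, and we replace the three other main steps.

First, the pointwise estimate in~\cite{Go} comes from squaring an operator
that depends on~$\bar g$ and applying a curvature inequality from~\cite{GS}.
We observe that this operator is a convex combination of unitary conjugates,
up to sign, of the one for~$g$.
The estimate is then the triangle inequality, and rigidity is its equality
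case.
This use of random signs is the one behind Kahane's contraction
principle~\cite{Kah}.

Second, \cite{Go} quotes the decomposition theorem for the spinor module of a
symmetric space, which goes back to Parthasarathy~\cite{Parth}.
Only multiplicity one is needed, and we obtain it from the parallelogram law.

Third, in odd dimensions \cite{Go} uses real Clifford modules, a
mod-2-index, and products with spheres to reach dimension~$1$ mod~$8$.
We follow the eigenvalues along a single path of connections instead.
This is a spectral flow argument in the sense of~\cite{APS}, as used for
spheres in~\cite{Herz} and~\cite{B2};
see~\cite{FSS} and~\cite{LZ} for related arguments for scalar curvature on
products.
The new point is to split a half-spin factor off the twisting bundle and to
deform the connection on this factor only.
To find it we use Cartan's list of symmetric spaces.
The Cartan involution then shows that the flow is nonzero, without any index
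formula.

\begin{rem}
The third change also closes a gap.
In the arXiv version of~\cite{Go}, each irreducible summand of the spinor
module is taken to have a real form once dimension~$1$ mod~$8$ is reached.
If~$\dim M\equiv3$ mod~$4$, the auxiliary sphere has dimension~$2$ mod~$4$.
Conjugation interchanges its half-spin modules, so no summand is real.
For example, the spinor module of~$S^3\times S^6$
is~$(\C^2\otimes\C^4)\oplus(\C^2\otimes\overline{\C^4})$.
The real kernel considered there is then two-dimensional, and its parity
gives no information.
Our argument uses no real structures and covers all odd dimensions at once.
\end{rem}

\section{Twisted Dirac Operators of the Symmetric Metric}\label{SymmSect}

All modules are complex and unitary, and they are finite-dimensional except
for~$C^\infty(G)$.
For a compact connected group~$K$ with an invariant scalar product on its Lie
algebra, let~$\Omega_K\ge0$ be the Casimir operator and
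put~$q_K(\mu)=|\mu+\rho_K|^2-|\rho_K|^2$, where~$\rho_K$ is half the sum of
the positive roots.
We use two facts from highest weight theory, see~\cite[\S\S13, 21, 22]{Hum}.
\begin{enumerate}
\item[(a)] On the irreducible module of highest weight~$\beta$ we
have~$\Omega_K=q_K(\beta)$.
Each weight~$\mu$ of this module satisfies~$q_K(\mu)\le q_K(\beta)$
and~$|\mu|\le|\beta|$.
\item[(b)] The tensor product of the irreducible modules of highest
weights~$\beta$ and~$\beta'$ contains the one of highest
weight~$\beta+\beta'$ once.
On all other summands, $\Omega_K<q_K(\beta+\beta')$.
\end{enumerate}

We may take~$G$ to be the universal cover of the identity component of the
isometry group; this does not change~$\rk G-\rk H$.
Then~$G$ is compact and semisimple, and~$H$ is connected and fixed pointwise
by the Cartan involution~$\theta$.
The metric~$g$ comes from a scalar product on~$\frg=\frh\oplus\frp$ that is
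invariant under~$\Ad_G$ and~$\theta$.
Let~$e_1,\dots,e_n$ and~$f_1,f_2,\dots$ be orthonormal bases of~$\frp$
and~$\frh$.
Let~$\Sigma$ be the spinor module of~$\frp$, with Clifford
multiplication~$c$ and~$c_i=c(e_i)$.
Since~$M$ is $G$-spin, $H$ acts on~$\Sigma$, with differential
	$$\sigma(f)=\frac14\sum_{i,j}\<f,[e_i,e_j]\>\,c_ic_j\;.$$
The square of a bivector in the Clifford algebra has components of degree~$0$
and~$4$ only.
In~$\sum_k\sigma(f_k)^2$, the latter cancel by the Jacobi identity.
So~$\Omega_H$ acts on~$\Sigma$ by a scalar~$\kappa$.

For a $G$-module~$(U,\gamma)$, consider the selfadjoint
operator~$C_U=\sum_ic_i\otimes\gamma(e_i)$ on~$\Sigma\otimes U$.
From~$[\frp,\frp]\subset\frh$ we get Parthasarathy's identity~\cite{Parth},
\begin{equation}\label{Parth}
  C_U^2=-\sum_i\gamma(e_i)^2+2\sum_k\sigma(f_k)\otimes\gamma(f_k)
  =\Omega_G^U+\kappa-\Omega_H^{\Sigma\otimes U}\;.
\end{equation}

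For an $H$-module~$F$, we also write~$F$ for the bundle~$G\times_HF$.
Its sections are the maps~$s\colon G\to F$ with~$s(xh)=h^{-1}s(x)$.
The reductive connection~$\nabla$ differentiates them along the left
invariant vector fields~$R_X$, $X\in\frp$.
The spinor bundle is~$G\times_H\Sigma$, and the Dirac operator twisted by~$F$
is~$D^F=\sum_ic_iR_{e_i}$.
Apply~\eqref{Parth} to the right regular representation~$U=C^\infty(G)$.
On the $H$-invariants of~$\Sigma\otimes C^\infty(G)\otimes F$ this gives
\begin{equation}\label{Square}
  (D^F)^2=\Omega_G+\kappa-\Omega_H^F\;,
\end{equation}
where~$\Omega_G$ is the Laplacian of~$G$.
In particular, $D^2=\Omega_G+\kappa$.

Put~$\lambda=\lambda_1(D^2)$, and choose an irreducible $G$-submodule~$V$ of
the corresponding eigenspace, so that
	$$\Omega_G^V=\lambda-\kappa\;.$$
Evaluation at the identity is a nonzero $H$-map~$V\to\Sigma$.
Hence some irreducible $H$-module~$W$ occurs in both~$V$ and~$\Sigma$.
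We fix~$V$ and~$W$ from now on.

\begin{Lemma}\label{KerLemma}
If~$F=W\oplus F'$ and~$\Omega_H<\kappa$ on~$F'$, then~$\dim\ker D^F=1$.
\end{Lemma}

\begin{proof}
By~\eqref{Square}, the kernel consists of the constant maps
from~$G$ to~$(\Sigma\otimes W)^H$.
As~$\Sigma$ is self-dual, its dimension is the multiplicity of~$W$
in~$\Sigma$.
It suffices to show that the highest weight~$\beta$ of~$W$ is a simple weight
of~$\Sigma$.

Let~$\frt\subset\frh$ be maximal abelian, and let~$\fra$ be its centraliser
in~$\frp$.
Then~$[\fra,\fra]$ lies in~$\frt$ and is orthogonal to~$\frt$.
So~$\frt\oplus\fra$ is maximal abelian in~$\frg$,
and~$\dim\fra=\rk G-\rk H\le1$.
Thus~$\frp\otimes\C$ has nonzero weights~$\pm\alpha_1,\dots,\pm\alpha_m$
with~$m=\lfloor n/2\rfloor$, and~$\Sigma$ has a basis of~$2^m$ vectors with
weights
\begin{equation}\label{Weights}
  \tfrac12(\pm\alpha_1\pm\dots\pm\alpha_m)\;.
\end{equation}
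Suppose that two choices of signs give~$\beta$ and differ in the $i$-th place.
Then both~$\beta+\alpha_i$ and~$\beta-\alpha_i$ are weights of~$\Sigma$, and
	$$q_H(\beta+\alpha_i)+q_H(\beta-\alpha_i)
	=2q_H(\beta)+2|\alpha_i|^2>2\kappa\;.$$
This is impossible, because~$q_H\le\kappa$ on all weights of~$\Sigma$ by~(a).
\end{proof}

\section{The Estimate by Averaging}\label{EstSect}

Let~$\bar D^F$ be the Dirac operator of~$\bar g$, twisted by~$(F,\nabla)$.
For a $G$-module~$(U,\gamma)$, the restriction~$\gamma|_\frp$ defines a
one-form on~$M$ with values in the endomorphisms of the bundle~$U$.
Let~$\bar C_U$ be its Clifford action with respect to~$\bar g$.
The connections~$\nabla+\gamma$ and~$\nabla-\gamma$ are both trivial, with
parallel sections~$x\mapsto\gamma(x)^{-1}u$
and~$x\mapsto\gamma(\theta x)^{-1}u$ for~$u\in U$.
So for each $H$-module~$E$ and both signs, there is a unitary equivalence
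\begin{equation}\label{Gauge}
  \bar D^{E\otimes U}\pm\bar C_U\;\cong\;\bar D^E\otimes\id_U\;.
\end{equation}

\begin{Lemma}\label{AvLemma}
If~$\Omega_G\le\lambda-\kappa$ on~$U$,
then~$|\bar C_Uv|\le\sqrt\lambda\,|v|$ for all twisted spinors~$v$ at any
point of~$M$.
\end{Lemma}

\begin{proof}
Identify the tangent space with~$\frp$.
Choose the basis~$(e_i)$ such that~$(\mu_ie_i)$ is $\bar g$-orthonormal,
with~$0<\mu_i\le1$.
We identify the $\bar g$-spinors with~$\Sigma$ such that~$\mu_ie_i$ acts
by~$c_i$.
Then~$\bar C_U=\sum_i\mu_i\,c_i\otimes\gamma(e_i)$.

For~$I\subset\{1,\dots,n\}$, let~$c_I$ be the unitary
operator~$\prod_{i\in I}c_i$.
Then~$(-1)^{|I|}c_I^{-1}C_Uc_I$ is obtained from~$C_U$ by changing the signs
of the terms with~$i\in I$.
Therefore
	$$\bar C_U=\sum_Ip_I\,(-1)^{|I|}\,c_I^{-1}C_U\,c_I\;,
	\qquad\text{where}\qquad
	p_I=\prod_{i\in I}\frac{1-\mu_i}2\,\prod_{i\notin I}\frac{1+\mu_i}2\;.$$
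The~$p_I$ are nonnegative and sum to~$1$, and~$C_U^2\le\lambda$
by~\eqref{Parth}.
Hence
\begin{equation}\label{Triangle}
  |\bar C_Uv|\le\sum_Ip_I\,|C_U\,c_Iv|\le\sqrt\lambda\,|v|\;.\qedhere
\end{equation}
\end{proof}

\begin{Proposition}\label{VWProp}
Let~$U$ and~$\Delta$ be $G$-modules such that~$\Omega_G\le\lambda-\kappa$ on
both~$U$ and~$U\otimes\Delta$, and let~$E\subset U$ be an $H$-submodule.
Suppose that
	$$\bar D_t=\bar D^{E\otimes\Delta}+t\,\bar C_\Delta$$
has a nontrivial kernel for some~$t\in[-1,1]$.
Then~$\lambda_1(\bar D^2)\le\lambda$, with equality only if~$\bar g=g$.
\end{Proposition}

\begin{proof}[Proof of the inequality]
Let~$0\ne s\in\ker\bar D_t$, and choose the sign such that~$t=\pm|t|$.
The subbundle~$E\otimes\Delta\subset U\otimes\Delta$ is $\nabla$-parallel,
and~$\bar C_{U\otimes\Delta}=\bar C_U+\bar C_\Delta$.
So
\begin{equation}\label{Test}
  \bigl(\bar D^{U\otimes\Delta}\pm\bar C_{U\otimes\Delta}\bigr)s
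  =\pm\bigl(|t|\,\bar C_U+(1-|t|)\,\bar C_{U\otimes\Delta}\bigr)s\;.
\end{equation}
By~\eqref{Gauge}, the operator on the left is equivalent to a sum of copies
of~$\bar D$.
The right hand side has pointwise norm at most~$\sqrt\lambda\,|s|$, by
Lemma~\ref{AvLemma} applied to~$U^{\oplus\dim\Delta}$ and
to~$U\otimes\Delta$.
Taking $L^2$-norms gives~$\lambda_1(\bar D^2)\le\lambda$.
\end{proof}

\section{The Case of Equality}\label{RigSect}

We finish the proof of Proposition~\ref{VWProp}.
If~$\lambda_1(\bar D^2)=\lambda$, then the right hand side of~\eqref{Test} has
norm~$\sqrt\lambda\,|s|$ everywhere.
Consider a point where~$v=s(p)\ne0$.
Equality holds in~\eqref{Triangle} for at least one of the two modules above.
By~\eqref{Parth}, the vector~$c_Iv$ is then annihilated by~$\frh$
whenever~$p_I>0$.

Suppose that~$\mu_i<1$ for some~$i$.
Then~$p_\emptyset$ and~$p_{\{i\}}$ are positive, so for all~$f\in\frh$,
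	$$0=f\cdot(c_iv)-c_i(f\cdot v)=c([f,e_i])\,v\;.$$
Hence~$[\frh,e_i]=0$.
By invariance of the scalar product, $[\frp,e_i]\subset\frh$ is orthogonal
to~$\frh$ and vanishes as well.
This contradicts the semisimplicity of~$\frg$.

Thus~$\bar g=g$ wherever~$s\ne0$.
The operator~$\bar D_t$ is a Dirac operator twisted by a unitary connection.
By unique continuation, a nonzero element of its kernel vanishes on no
nonempty open set, see~\cite{B1}.
So~$\bar g=g$ on all of~$M$.\qed

\section{Spaces of Equal Rank}\label{EvenSect}

Let~$\rk G=\rk H$, so~$n$ is even.
By Lemma~\ref{KerLemma}, the kernel of~$D^W$ is one-dimensional, so its
chiral index is~$\pm1$.
The index does not depend on the metric, so~$\bar D^W$ has a nontrivial
kernel.
Theorem~\ref{main} follows from Proposition~\ref{VWProp} with~$U=V$, $E=W$
and~$\Delta=\C$.\qed

\section{Spectral Flow and Spaces of Rank Difference One}\label{OddSect}

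Let~$\rk G=\rk H+1$.
We first write~$W$ as the leading summand of a tensor product.

\begin{Lemma}\label{FactorLemma}
There are $G$-modules~$U$, $\Delta$ and an $H$-submodule~$E\subset U$ such
that~$\dim\Delta$ is even, $\Omega_G\le\lambda-\kappa$ on~$U$ and
on~$U\otimes\Delta$, and~$E\otimes\Delta=W\oplus F'$
with~$\Omega_H<\kappa$ on~$F'$.
\end{Lemma}

\begin{proof}
Exactly one irreducible factor~$G_1/H_1$ of~$M$ has rank difference one.
By Cartan's classification~\cite[Chapter~X]{Hel}, it is
either~$\SU(3)/\SO(3)$, which is not spin~\cite{CG}, or an oriented
Grassmannian with
	$$G_1=\Spin(2r+2)\;,\qquad\frh_1=\so(2p+1)\oplus\so(2q+1)\;,
	\qquad r=p+q\ge1\;.$$
The case~$q=0$ gives the odd spheres, including~$S^3$.
Write~$G=G_0\times G_1$ and~$H=H_0\times H_1$.
Accordingly, $V=V_0\otimes V_1$ and~$W=W_0\otimes W_1$ with~$W_i\subset V_i$.
We use the standard basis~$\eps_1,\dots,\eps_{r+1}$ for weights of~$G_1$,
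such that restriction to~$H_1$ forgets the last coordinate.

The isotropy module~$\R^{2p+1}\otimes\R^{2q+1}$ of~$H_1$ has the nonzero
weights~$\pm\eps_i\pm\eps_j$ for~$i\le p<j\le r$ and~$\pm\eps_i$
for~$i\le r$ (compare~\cite{Mil}).
Each~$\eps_i$ with~$i\le r$ appears in an odd number of pairs of opposite
weights.
By~\eqref{Weights}, all coordinates of the highest weight~$b$ of~$W_1$
therefore lie in~$\{\frac12,\frac32,\dots\}$.
Put
	$$\omega=\bigl(\tfrac12,\dots,\tfrac12,\tfrac12\bigr)
	\qquad\text{and}\qquad
	\nu=\bigl(b_1-\tfrac12,\dots,b_r-\tfrac12,0\bigr)\;.$$

Let~$\Delta$ be the half-spin module of~$G_1$ with highest weight~$\omega$.
It has dimension~$2^r$, and its restriction to~$H_1$ is the tensor product of
the spin modules of~$\so(2p+1)$ and~$\so(2q+1)$, hence irreducible.
Let~$U_1$ be the irreducible $G_1$-module with extremal weight~$\nu$.
The restriction of~$\nu$ is $H_1$-dominant, so adding a positive root of~$H_1$
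makes it longer than~$\nu$.
By~(a), a vector of weight~$\nu$ is thus a highest weight vector for~$H_1$.
Let~$E_1\subset U_1$ be the irreducible $H_1$-module it generates, and put
	$$U=V_0\otimes U_1\qquad\text{and}\qquad E=W_0\otimes E_1\;.$$
Since~$\nu+\omega$ restricts to~$b$, the claim on~$E\otimes\Delta$ follows
from~(b).

The module~$V_1$ contains~$W_1$, so it has a weight~$(b,y)$.
Here~$y\in\frac12+\Z$, because all coordinates of a weight of~$G_1$ are
congruent mod~$\Z$.
Using the Weyl group of~$G_1$, we now arrange~$b_1\ge\dots\ge b_r$.
Then~$\nu$ is dominant.
As~$\rho_{G_1}=(r,\dots,1,0)$, we find
	$$q_{G_1}(\nu)\le q_{G_1}(\nu+\omega)=q_{G_1}\bigl(b,\tfrac12\bigr)
	\le q_{G_1}(b,y)\le\Omega_{G_1}^{V_1}\;.$$
By~(a) and~(b), the scalar~$\Omega_{G_1}^{V_1}$ bounds~$\Omega_{G_1}$
on~$U_1$ and on~$U_1\otimes\Delta$.
Adding~$\Omega_{G_0}^{V_0}$ gives the required
bound~$\Omega_G^V=\lambda-\kappa$.
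\end{proof}

For these modules, it remains to verify the last hypothesis of
Proposition~\ref{VWProp}.

\begin{Lemma}\label{FlowLemma}
The operator~$\bar D_t=\bar D^{E\otimes\Delta}+t\,\bar C_\Delta$ has a
nontrivial kernel for some~$t\in[-1,1]$.
\end{Lemma}

\begin{proof}
For~$\tau\in[0,1]$, let~$D_{t,\tau}$ be the corresponding operator for the
metric~$(1-\tau)g+\tau\bar g$.
With the usual identification of spinor bundles~\cite{BG}, this is a
continuous family of selfadjoint Dirac operators.
Their eigenvalues, repeated according to multiplicity, can therefore be listed
as continuous functions
	$$\dots\le a_{-1}(t,\tau)\le a_0(t,\tau)\le a_1(t,\tau)\le\dots$$
on~$[-1,1]\times[0,1]$, with~$a_j\to\pm\infty$ as~$j\to\pm\infty$.
By Lemmas~\ref{KerLemma} and~\ref{FactorLemma}, zero is a simple eigenvalue
of~$D_{0,0}$.
We fix the numbering by~$a_0(0,0)=0$.

By~\eqref{Gauge}, the operators~$D_{1,\tau}$ and~$D_{-1,\tau}$ are
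isospectral.
Hence there is a unique integer~$k$ with
\begin{equation}\label{Shift}
  a_j(1,\tau)=a_{j+k}(-1,\tau)\qquad\text{for all }j\;.
\end{equation}
By continuity, $k$ does not depend on~$\tau$.

We show that~$k\ne0$ by looking at~$\tau=0$,
where~$D_{t,0}=\sum_ic_iR_{e_i}+t\,C_\Delta$.
The map~$s\mapsto s\circ\theta$ acts on sections because~$\theta$ fixes~$H$.
It anticommutes with each~$R_{e_i}$ and commutes with~$c_i$ and~$C_\Delta$.
So it conjugates~$D_{t,0}$ to~$-D_{-t,0}$.
It follows that
	$$a_j(t,0)=-a_{-j}(-t,0)\;,$$
since both sides list the same spectrum in increasing order, continuously
in~$t$, and at~$t=0$ both give the simple eigenvalue zero the number~$j=0$.
If~$k=0$, we get~$a_j(1,0)=-a_{-j}(1,0)$ for all~$j$, so~$\dim\ker D_{1,0}$ is
odd.
But~$D_{1,0}\cong D^E\otimes\id_\Delta$ by~\eqref{Gauge}, and~$\dim\Delta$ is
even.
Thus~$k\ne0$.

By~\eqref{Shift}, the functions~$t\mapsto a_{lk}(t,1)$ for~$l\in\Z$ now join
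end to end to a continuous function on~$\R$.
This function is unbounded above and below, so it has a zero.
\end{proof}

Together with Proposition~\ref{VWProp}, this completes the proof of
Theorem~\ref{main}.\qed

\section{Two Examples}\label{ExSect}

\begin{Example}
For~$S^{2r+1}$ we have~$W=\Sigma$ and~$\nu=0$, so~$U=E=\C$.
The operators~$\bar D_t$ are twisted by the segment joining the two Killing
connections on the round spinor bundle.
This is the family used in~\cite{B2}.
\end{Example}

\begin{Example}
Let~$M$ be the Grassmannian of oriented $3$-planes in~$\R^6$.
We denote irreducible modules of~$\so(3)\oplus\so(3)$ by the dimensions of
their two factors.
Then~$\Sigma=(4,2)\oplus(2,4)$.
For~$W=(4,2)$ we have~$b=(\frac32,\frac12)$ and~$U=\C^6$.
The bundle~$E=(3,1)$ is the complexified tautological bundle,
$\Delta$ restricts to~$(2,2)$, and~$E\otimes\Delta=W\oplus(2,2)$.
\end{Example}

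\end{document}
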